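\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[sf,bf,small,raggedright,compact]{titlesec}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{question}{Question}
\newtheorem*{eh}{Equation Hypothesis of order $h$ ($\mathrm{EH}_h$)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\gcsp}{\textsc{Geometric} CSP}
\newcommand{\MIS}{\textsc{Maximum Independent Set}}
\newcommand{\MIF}{\textsc{Maximum Induced Forest}}
\newcommand{\MIM}{\textsc{Maximum Induced Matching}}
\newcommand{\MDS}{\textsc{Minimum Dominating Set}}
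\newcommand{\MPS}{\textsc{Minimum Piercing Set}}

\title{Shifting after ETH: Tight Lower Bounds for Geometric Approximation Schemes from Matrix Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For independent set and several other problems on unit balls in $\R^d$, shifting gives approximation schemes that run in time $n^{O(1/\eps^{d-1})}$. C\'aceres, Kisfaludi-Bak and Odak proved these schemes optimal under Gap-ETH. The subexponential algorithms for 3-SAT announced in October 2026 refute that hypothesis and reopen the question.

We give tight lower bounds that do not rest on 3-SAT. For $d\le 6$, a scheme with running time $f(\eps)n^{o(1/\eps^{d-1})}$ would solve every bounded system of equations in $m\times m$ binary matrices in time $2^{o(m^2)}$. This includes low-rank matrix completion and rank-metric decoding of ideal codes. The argument works whenever the matrix multiplication exponent satisfies $\omega<2d/(d-1)$, and hence in all dimensions if $\omega=2$. Equations in tensors of order $d$ give the tight bound in every dimension $d$, whatever the value of $\omega$. The proof turns a recursive multiplication algorithm into a constraint satisfaction problem that fills a $d$-dimensional grid of side $k$ and remains sound when $\Omega(k^{d-1})$ constraints are violated.
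\end{abstract}

\section{Introduction}

The shifting technique of Hochbaum and Maass~\cite{HM85} is the standard route to polynomial-time approximation schemes (PTASes) for packing and covering in Euclidean space. One cuts space into cubes of side $O(1/\eps)$, pays a small error along the cuts, and solves each cube exactly. A cube has separators of size $O(1/\eps^{d-1})$, which leads to the running time $n^{O(1/\eps^{d-1})}$; see Chan~\cite{Chan03} for independent set.

Marx~\cite{Marx07} showed that the exponent is essentially optimal in the plane under the Exponential Time Hypothesis (ETH). C\'aceres, Kisfaludi-Bak and Odak~\cite{CKO26} then proved a tight lower bound in every fixed dimension, for five problems on unit balls, under the stronger Gap-ETH. A few months later, two manuscripts~\cite{OpenAI26,Anthropic26} gave algorithms for 3-SAT with running time $2^{o(n)}$; see~\cite{MIT26,KPSXZ26} for accounts. These refute ETH and Gap-ETH, so the question that motivated~\cite{CKO26} is open again.

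\begin{question}\label{q:main}
Is the exponent $1/\eps^{d-1}$ optimal for \MIS{} on unit balls in $\R^d$, $d\ge3$, under an assumption that survives the refutation of ETH?
\end{question}

A first attempt is to keep the reduction and weaken the hypothesis. The Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH90} says that formulas of size $s$ cannot be decided in time $2^{s^{1-\beta}}$ for any $\beta>0$. It still gives hardness for gap instances~\cite{Dinur07,MIT26}, and then the reduction of~\cite{CKO26} excludes the running time $n^{1/\eps^{d-1-\beta}}$. This bound is not tight. It also needs $\eps$ to shrink with $n$, so it says nothing about the degree of the polynomial when $\eps$ is fixed.

A second attempt is to keep the geometry and start from a harder problem. The reduction of~\cite{CKO26} lays $O(N)$ wires through a cube of cross-section $O(N)$ and does all of its computation at their ends. Instances of this shape have become easy even when the gadgets at the ends are large. Indeed, $N$ Boolean variables, subject to efficiently computable constraints of arity at most $N^{9/10}$ and total arity $O(N)$, can be handled in time $2^{O(N/\sqrt{\log N})}$~\cite[Theorem~2.2]{KKN26}. Dense problems, such as unrestricted \textsc{Max-3-SAT}, are unaffected~\cite{Maj26}. But for $d\ge3$ the cube has volume $O(N^{d/(d-1)})$, too little for quadratically many constraints.

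We therefore look for a problem of intermediate density whose computation can use the interior of the cube. Matrix multiplication provides one. It acts on $N=m^2$ bits with $N^{\omega/2+o(1)}$ operations, and these operations are organized recursively.

\subparagraph*{Matrix and Tensor Equations.}
A \emph{product} of arity $h\ge2$ is a nonzero $h$-linear map $\Phi:(\F_2^{b_0})^h\to\F_2^{b_0}$, where $b_0\ge 2$ is a power of two. Its Kronecker power $\Phi^{\otimes\ell}$ acts on vectors of length $N=b_0^\ell$. Its \emph{exponent} is
\[
\tau(\Phi)=\lim_{\ell\to\infty}\frac{\log\rk(\Phi^{\otimes\ell})}{\log b_0^\ell},
\]
where $\rk$ is tensor rank over $\F_2$. A \emph{$\Phi$-system of length $N$} is a list of equations in unknown vectors from $\F_2^N$. Each equation has one of the forms
\[
z=\Phi^{\otimes\ell}(x_1,\dots,x_h),\qquad z=x\circ y,\qquad z=x+y,\qquad z=a,
\]
where $\circ$ is the entrywise product and $a$ is a given vector.

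Our examples are the products of tensors of order $h$ and side $m=2^\ell$ given by
\[
Z_{i_1\dots i_h}=\sum_{l=1}^m\ \prod_{s=1}^h X^{s}_{i_1\dots i_{s-1}\,l\,i_{s+1}\dots i_h},
\]
see~\cite{MB90,LVW18}. After reordering the entries, this map is $\Phi_h^{\otimes\ell}$, where $\Phi_h$ is the case $m=2$. The defining formula shows $\tau(\Phi_h)\le(h+1)/h$. For $h=2$ it is the matrix product, and $\tau(\Phi_2)=\omega/2$, where $\omega<2.376$ is the exponent of matrix multiplication over $\F_2$~\cite{CW90}.

The hypothesis $\EH_h$ asserts that $\Phi_h$-systems with a bounded number of equations need time $2^{\Omega(N)}$. Thus $\EH_2$ asserts that equations in $m\times m$ matrices need time $2^{\Omega(m^2)}$. It holds if low-rank matrix completion needs that much time, or if rank-metric decoding of ideal codes does (Proposition~\ref{prop:sources}). The first problem contains the minrank problem for graphs~\cite{Peeters96}. The second underlies rank-based cryptography~\cite{AGHRZ19}. For both, the algorithms we know of take time $2^{\Theta(m^2)}$ in the worst case; see~\cite{GRS16} for decoding.

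\subsection{Our contribution}

Our main result is an unconditional reduction that creates a gap inside the grid. Its target is \gcsp{}, the binary constraint satisfaction problem on the $d$-dimensional grid $G_k^d$ of side $k$.

\begin{thm}[Main theorem]\label{thm:main}
Fix $d\ge2$, a product $\Phi$, an integer $t$, and a rational number $0<\alpha\le d-1$ with $\alpha\,\tau(\Phi)<d$. There are constants $g\ge2$, $\eta>0$ and $C$ such that the following holds for every fixed $J\ge1$ and $k=2g^J$. A $\Phi$-system with at most $t$ equations and sufficiently large length $N$ can be transformed in time $2^{CN/k^\alpha}$ into a \gcsp{} instance on $G_k^d$ with domain size at most $2^{CN/k^\alpha}$, such that
\begin{enumerate}
\item[(i)] if the system has a solution, then some assignment satisfies all constraints, and
\item[(ii)] otherwise, every assignment violates at least $\eta k^{d-1}$ constraints.
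\end{enumerate}
\end{thm}

The proof follows a recursive algorithm for the product. Each call occupies a cube, with its subcalls in smaller cubes inside it. When $\tau(\Phi)<d/(d-1)$, there is room for this even if the operands of a call fill an entire face of its cube. However, a single violated constraint is enough to falsify the result of such a computation.

We protect it with two codes. An outer code multiplies the number of subcalls by a constant, so that a wrong result requires half of the subcalls to be wrong. An inner code protects the operands, and it is chosen so that the encodings of their blocks can be computed locally from the encoding of the whole. The inner code has the same relative distance at every depth, and the subcalls together hold more data than their caller. As a result, the number of violations needed to falsify a call stays proportional to the area of its face, with no loss from one level to the next.

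We apply the theorem to the five problems of~\cite{CKO26}. Say that a problem \emph{requires exponent $\alpha$} if there are $\gamma,\eps_0>0$ such that, for every fixed $\eps<\eps_0$, it has no $(1\pm\eps)$-approximation algorithm with running time $O(n^{\gamma/\eps^\alpha})$. This excludes the running time $f(\eps)n^{o(1/\eps^\alpha)}$ for every function $f$.

\begin{thm}[Applications]\label{thm:app}
Let $d\ge2$. The following holds for each of \MIS{}, \MDS{}, \MIF{}, \MIM{} and \MPS{} on unit balls in $\R^d$.
\begin{enumerate}
\item[(a)] Under $\EH_2$, the problem requires exponent $\alpha$ for every $0<\alpha\le d-1$ with $\alpha<2d/\omega$. In particular, it requires exponent $d-1$ for $d\le6$, and exponent $0.84\,d$ for $d\ge7$. If $\omega=2$, it requires exponent $d-1$ for all $d$.
\item[(b)] Under $\EH_d$, the problem requires exponent $d-1$.
\end{enumerate}
\end{thm}

All five problems have schemes with running time $n^{O(1/\eps^{d-1})}$~\cite{Chan03,CKO26}, so exponent $d-1$ is tight. For example, a scheme with running time $f(\eps)n^{o(1/\eps^2)}$ for independent set in $\R^3$ would solve matrix completion in time $O(2^{cm^2})$ for every $c>0$. The proof for \MIS{} is self-contained. For the other four problems we use the gadgets of~\cite{CKO26}.

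This answers Question~\ref{q:main} under $\EH_2$ for $d\le6$. For $d\ge7$, a tight bound needs either faster matrix multiplication or the higher-order hypothesis, for which we have less evidence. The hypotheses $\EH_h$ are formulated here, and we do not know how to derive them from SH or from the hardness of \textsc{Clique}. We show only that SH gives the weaker bound $2^{m^{2-o(1)}}$ for matrix equations.

\subsection{Further related work}

That independent set on unit disks has no $f(\eps)n^{O(1)}$-time scheme follows from $\mathrm{FPT}\ne\mathrm{W}[1]$~\cite{Marx05}. \gcsp{} is due to Marx and Sidiropoulos~\cite{MS14}, and the wiring used in~\cite{CKO26} is due to de Berg et al.~\cite{BBKMZ20}. That wiring also underlies the Gap-ETH lower bound $2^{\Omega(1/\eps^{d-1})}$ for Euclidean TSP~\cite{KNW21}. Our domains grow with $k$, so we do not recover lower bounds of that form.

Both of our codes come from the literature. Computing on polynomial encodings is a classical method in fault tolerance~\cite{Spielman96}, and Yu, Maddah-Ali and Avestimehr~\cite{YMA20} apply it to the terms of a bilinear algorithm, as our outer code does. The inner code is a Reed--Solomon code, folded as in the FRI protocol of Ben-Sasson et al.~\cite{BBHR18}. Testing several words through their linear combinations appears, for instance, in Ligero~\cite{AHIV17}. Recursive layouts go back to VLSI theory~\cite{Leiserson80}. Our contribution is to combine these tools into a deterministic recursion whose soundness matches the surface area of its layout at every scale.

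\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $[n]_\circ=\{0,\dots,n-1\}$, and $e_1,\dots,e_d$ for the standard basis of $\R^d$. The grid $G_k^d$ has vertex set $[k]_\circ^d$, and two vertices are adjacent if they are at distance one. We call its vertices \emph{cells}. An instance of \gcsp{} on $G_k^d$ consists of a finite domain $D$, a unary constraint $C_v\subseteq D$ for each cell $v$, and a binary constraint $C_{u,v}\subseteq D\times D$ for each edge. An assignment gives each cell a value in $D$. There are between $k^d$ and $(d+1)k^d$ constraints.

As in~\cite{CKO26}, unit balls are open and have diameter one. \MPS{} asks for the fewest points such that every ball contains one of them. The other four problems are the usual graph problems on the intersection graph of the balls.

A product $\Phi$ extends multilinearly to every field $\F\supseteq\F_2$. Its rank is the least $R$ for which one can write $\Phi(x_1,\dots,x_h)=\sum_{i=1}^R w_i\prod_{s=1}^h u_{s,i}(x_s)$, with vectors $w_i$ and linear forms $u_{s,i}$. Suppose that $\Phi$ acts on vectors of length $b$ and $\Psi$ on vectors of length $N'$. We split $x\in\F^{bN'}$ into \emph{blocks} $x^{(0)},\dots,x^{(b-1)}\in\F^{N'}$. A linear form $u$ on $\F^b$ then acts on the blocks and gives a vector $u(x)\in\F^{N'}$. With this notation,
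\begin{equation}\label{eq:recursion}
(\Phi\otimes\Psi)(x_1,\dots,x_h)=\sum_{i=1}^R w_i\otimes\Psi\bigl(u_{1,i}(x_1),\dots,u_{h,i}(x_h)\bigr).
\end{equation}
Rank is submultiplicative, so the limit defining $\tau(\Phi)$ exists. The entrywise product is itself a Kronecker power, and on vectors of length $b$ it has rank $b$.

\begin{eh}
There are constants $t$ and $c>0$ such that no algorithm decides in time $O(2^{cN})$ whether a $\Phi_h$-system of length $N$ with at most $t$ equations has a solution.
\end{eh}

Our reductions are deterministic, so the lower bounds extend to randomized algorithms under the randomized version of the hypothesis. We record the evidence for $\EH_2$ mentioned above.

In \emph{matrix completion}, we are given some entries of an $m\times m$ binary matrix and an integer $\varrho$. We ask whether the other entries can be chosen so that the rank over $\F_2$ is at most $\varrho$. In \emph{ideal rank decoding}, we are given a ring $\F_2[X,Y]/(P(X),Q(Y))$, where $P$ and $Q$ have degree at most $m$ and $Q$ is irreducible. Its elements are written as matrices of coefficients, with rows indexed by the powers of $Y$. Given two elements $U,S$ and an integer $\varrho$, we ask for elements $E_1,E_2$ such that $E_1+U\cdot E_2=S$ in the ring and the matrix $[E_1\,|\,E_2]$ has rank at most $\varrho$.

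\begin{prop}\label{prop:sources}
If $\EH_2$ fails, then matrix completion and ideal rank decoding can be solved in time $O(2^{cm^2})$ for every $c>0$. Under SH, there is a constant $t$ such that systems of $t$ equations in $m\times m$ matrices cannot be solved in time $O(2^{m^{2-\beta}})$ for any $\beta>0$.
\end{prop}

\begin{proof}
We pad all matrices with zeros to a common size that is a power of two. An entrywise product with a constant mask forces any chosen entries of an unknown to vanish. By naming subexpressions, an identity of bounded length becomes a bounded number of equations.

Let $I_\varrho$ be a diagonal matrix with $\varrho$ ones. Matrix completion is the identity $M\circ(V I_\varrho V')=A$ in the unknowns $V,V'$, where $M$ marks the given entries and $A$ holds their values.

For decoding, the rank condition reads $E_1=VI_\varrho V_1$ and $E_2=VI_\varrho V_2$. Multiplication in $\F_{2^a}$ has rank $O(a)$ over $\F_2$~\cite{CC88,STV92}. For $a=O(\log m)$, such a decomposition is found by exhaustive search in time $2^{O(\log^2m)}$. Cut binary polynomials of degree less than $m$ into chunks of $a=\lceil\log_2 2m\rceil$ coefficients, and multiply them by evaluation and interpolation over $\F_{2^{2a}}$. This gives decompositions $K_i(A_ix\circ B_iy)$ with $O(m)$ terms for multiplication modulo $Q$ ($i=1$) and modulo $P$ ($i=2$). By bilinearity,
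\[
U\cdot E_2=K_1\bigl((A_1UA_2^{\mathsf T})\circ(B_1E_2B_2^{\mathsf T})\bigr)K_2^{\mathsf T}.
\]
Both problems thus become bounded systems in matrices of side $O(m)$.

For the last statement, take a 3-CNF formula with $s$ clauses and a matrix $X_0$ of side $O(\sqrt s)$, a power of two. Store the values of the three variable occurrences of each clause at corresponding positions in three quadrants of $X_0$. Multiplication by constant matrices aligns the quadrants, so one identity of degree three expresses all clauses. Let $\sigma$ be the permutation of positions that cycles through the occurrences of each variable. The stored values are consistent exactly when $\sigma$ fixes $X_0$.

A Bene\v{s} network~\cite{Benes64} writes $\sigma$ as a composition of $O(\log s)$ steps, each exchanging some pairs of entries whose positions differ in one fixed bit. Such a step has the form $X\mapsto X+M\circ(X+PXQ)$ with constant matrices $M,P,Q$. Put the intermediate matrices on the diagonal of a block diagonal unknown $\mathbf X$, and arrange the constants in the same way. If $\mathbf S$ shifts the blocks cyclically, then
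$\mathbf S\mathbf X\mathbf S^{\mathsf T}=\mathbf X+\mathbf M\circ(\mathbf X+\mathbf P\mathbf X\mathbf Q)$
says that the steps are carried out correctly and lead back to $X_0$. We obtain a bounded system with $m=O(\sqrt s\log s)$, and the statement follows from SH in its form for 3-SAT~\cite{MIT26}.
\end{proof}

\section{From Equations to Local Tests}\label{sec:tests}

In this section we replace a $\Phi$-system by a collection of tests, each reading a constant number of table entries. Let $d,\Phi,t,\alpha$ be as in Theorem~\ref{thm:main}. Constants may depend on these four, but never on $J$ or $N$.

Choose $\tau'$ with $\max\{1,\tau(\Phi)\}<\tau'<d/\alpha$. For a positive integer $\mu$, put
\[
b=b_0^\mu,\qquad g=b^{1/\alpha},\qquad B=g^{d-1},\qquad r=(g/2)^d,\qquad R=b+\max\{b,\rk(\Phi^{\otimes\mu})\}.
\]
For large $\mu$ we have $R\le2b^{\tau'}$, whereas $r=2^{-d}b^{d/\alpha}$ and $r/B=g/2^d$. Since $\alpha$ is rational and $b_0$ is a power of two, we can fix $\mu$ such that $g$ is a power of two and
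\begin{equation}\label{eq:parameters}
b\le B,\qquad r\ge4B,\qquad r\ge2hR.
\end{equation}
Fix a field $\F$ of characteristic two and constant size, with distinct elements $\xi_1,\dots,\xi_r$.

Let $N=b_0^\ell$ with $\ell>\mu J$. For $0\le j\le J$, put $N_j=N/b^j$ and $\Psi_j=\Phi^{\otimes(\ell-\mu j)}$, so that $\Psi_j=\Phi^{\otimes\mu}\otimes\Psi_{j+1}$. A tuple $(x_0,\dots,x_h)$ of vectors in $\F^{N_j}$ is \emph{correct} if $x_0=\Psi_j(x_1,\dots,x_h)$. We first construct tests for one such equation. The same construction, with arity two and the same parameters, applies to the entrywise product.

\subsection{Encoding the subcalls}

Write $\Phi^{\otimes\mu}$ as a sum of exactly $R$ terms, with vectors $w_i$ and forms $u_{s,i}$. By the choice of $R$, we can reserve $b$ terms with $w_i=0$ whose forms run through the coordinate functions. Thus, for every $s$, the forms $u_{s,1},\dots,u_{s,R}$ span the dual space of $\F^b$.

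Let $V$ be a vector space over $\F$. Consider arrays $(a;c_1,\dots,c_r)$ with $a=(a_0,\dots,a_h)\in(V^b)^{h+1}$ and $c_i\in V^{h+1}$. Such an array belongs to the \emph{outer code} $\cL(V)$ if there are polynomials $P_0,\dots,P_h$ with coefficients in $V$ such that $\deg P_0<hR$, $\deg P_s<R$ for $s\in[h]$, and
\begin{align*}
P_s(\xi_i)&=u_{s,i}(a_s)&&\text{for $s\in[h]$ and $i\in[R]$},\\
a_0&=\textstyle\sum_{i=1}^Rw_i\otimes P_0(\xi_i),\\
c_i&=(P_0(\xi_i),\dots,P_h(\xi_i))&&\text{for $i\in[r]$}.
\end{align*}

\begin{lem}\label{lem:outer}
The set $\cL(V)$ is a linear space with the following properties.
\begin{enumerate}
\item[(i)] An $\F$-linear map $V\to V'$, applied to every entry, sends $\cL(V)$ into $\cL(V')$. For $G\subseteq[r]$, a partial array $(c_i)_{i\in G}$ extends to a member of $\cL(V)$ if and only if it satisfies certain homogeneous linear equations over $\F$, which do not depend on $V$.
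\item[(ii)] Two distinct members of $\cL(V)$ differ in more than $r/2$ of the tuples $c_i$.
\item[(iii)] Let $V=\F^{N_{j+1}}$. Every correct $a$ extends to a member of $\cL(V)$ in which all $c_i$ are correct. Conversely, if at least $r/2$ of the $c_i$ in a member of $\cL(V)$ are correct, then $a$ is correct.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a basis of $V$. An array belongs to $\cL(V)$ exactly when each of its coordinate arrays belongs to the linear space $\cL(\F)$. This gives (i), with the equations that define the projection of $\cL(\F)$ to $G$.

For (ii), consider a nonzero member. If all its polynomials were zero, then $a_0$ and all $c_i$ would vanish, and so would $a_1,\dots,a_h$, because the forms span the dual space. Hence some $P_s$ is nonzero. It has fewer than $hR\le r/2$ roots.

For (iii), the vectors $a_1,\dots,a_h$ determine $P_1,\dots,P_h$ by interpolation. The polynomial $P^\star=\Psi_{j+1}(P_1,\dots,P_h)$ has degree less than $hR$, and by~\eqref{eq:recursion},
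\[
\Psi_j(a_1,\dots,a_h)=\textstyle\sum_{i=1}^Rw_i\otimes P^\star(\xi_i).
\]
If $a$ is correct, take $P_0=P^\star$. Conversely, $c_i$ is correct exactly when $P_0(\xi_i)=P^\star(\xi_i)$. If this holds for at least $r/2\ge hR$ indices, then $P_0=P^\star$, and so $a$ is correct.
\end{proof}

\subsection{Encoding the operands}

Put $k_j=2g^{J-j}$ and $L_j=k_j^{d-1}$. Thus $k_0=k$, $L_j=BL_{j+1}$, and $L_j\ge2B^{J-j}$. Let $E\supseteq\F$ be a finite field with at least $L_0$ elements, chosen independently of $N$. Let $H_0\subseteq E$ be an additive subgroup of size $L_0$. For $j<J$, choose a subgroup $K_j\subseteq H_j$ of size $B$ and define
\[
\pi_j(X)=\prod_{z\in K_j}(X-z),\qquad H_{j+1}=\pi_j(H_j).
\]
The polynomial $\pi_j$ is additive~\cite[Theorem~3.52]{LN97} and has kernel $K_j$. Therefore $H_{j+1}$ is a subgroup of size $L_{j+1}$, and $\pi_j:H_j\to H_{j+1}$ is $B$-to-one.

Let $W$ be a vector space over $E$ of dimension $\lceil N_J/[E:\F]\rceil$, and fix an $\F$-linear injection $\iota:\F^{N_J}\to W$. When $N$ is large enough in terms of $J$, we have $N_J\ge\log_2|E|$, and hence
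\begin{equation}\label{eq:word}
\log_2|W|=O(N_J)=O(N/g^{\alpha J})=O(N/k^\alpha).
\end{equation}
For $x\in\F^{N_j}$, we define a polynomial $\Enc_j(x)$ with coefficients in $W$. Let $\Enc_J(x)$ be the constant $\iota(x)$, and for $j<J$ let
\begin{equation}\label{eq:fold}
\Enc_j(x)(X)=\sum_{i=0}^{b-1}X^i\cdot\Enc_{j+1}(x^{(i)})(\pi_j(X)).
\end{equation}
Tuples of vectors are encoded componentwise.

\begin{lem}\label{lem:inner}
The map $\Enc_j$ is $\F$-linear. If $\Enc_j(x)$ vanishes on at least half of $H_j$, then $x=0$.
\end{lem}

\begin{proof}
Linearity is clear. We show by downward induction on $j$ that, for $x\ne0$, the polynomial $\Enc_j(x)$ is nonzero and has degree less than $B^{J-j}$. This holds for $j=J$. For $j<J$, the nonzero summands in~\eqref{eq:fold} have degrees $i+B\deg\Enc_{j+1}(x^{(i)})$. Since $b\le B$, these degrees are distinct and less than $B^{J-j}$, which completes the induction. A nonzero encoding therefore has fewer than $B^{J-j}\le L_j/2$ roots.
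\end{proof}

\subsection{Testing one product}

Take the complete $r$-ary tree of depth $J$. Each node $v$ at depth $j$ holds a \emph{table} $F_v:H_j\to W^{h+1}$, whose values we call \emph{entries}. The table is \emph{valid} if it is the restriction to $H_j$ of the encoding of a correct tuple. There are two kinds of tests.
\begin{itemize}
\item A leaf has one test, which passes if its table is valid.
\item An internal node $v$ at depth $j$, with children $v_1,\dots,v_r$, has a test $T(v,y)$ for each $y\in H_{j+1}$. It passes if there is $a\in(W^b)^{h+1}$ such that
\[
(a;F_{v_1}(y),\dots,F_{v_r}(y))\in\cL(W)
\]
and $F_v(p)=\sum_{i=0}^{b-1}p^i a^{(i)}$ for all $p\in H_j$ with $\pi_j(p)=y$. Here $a^{(i)}\in W^{h+1}$ consists of the $i$-th blocks of $a_0,\dots,a_h$.
\end{itemize}
Each test reads at most $B+r$ ent,ries, since $L_J=2^{d-1}\le B$.

Every valid table at the root extends to tables that pass all tests. To see this, use Lemma~\ref{lem:outer}(iii) to assign correct tuples to the nodes from the top down, and encode them. The tuples at $v$ and its children form a member of $\cL(\F^{N_{j+1}})$. Apply the linear map $x\mapsto\Enc_{j+1}(x)(y)$ to its entries. By Lemma~\ref{lem:outer}(i) and~\eqref{eq:fold}, the result shows that $T(v,y)$ passes.

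Now consider arbitrary tables. Let $\Delta(v)$ be the least number of entries of $F_v$ that must be changed to make it valid. Let $\fail(v)$ be the number of failed tests at $v$ and its descendants. Put $\delta=1/(4r)$. The next lemma is the core of the proof, and its constants do not depend on the depth.

\begin{lem}\label{lem:sound}
Every node $v$ at depth $j$ satisfies $B\cdot\fail(v)\ge\min\{\Delta(v),\delta L_j\}$.
\end{lem}

\begin{proof}
We use induction from the leaves. At a leaf, either $\Delta(v)=0$, or $\fail(v)=1$ and $\Delta(v)\le L_J\le B$.

Let $v$ be internal and write $L=L_{j+1}$, so that $L_j=BL$. Define
\[
Y=\{y\in H_{j+1}:T(v,y)\text{ fails}\},\qquad G=\{i\in[r]:\Delta(v_i)<\delta L\}.
\]
Then $\fail(v)=|Y|+\sum_i\fail(v_i)$. If $|Y|\ge\delta L$, we are done. If $|G|\le3r/4$, then induction and~\eqref{eq:parameters} give $B\cdot\fail(v)\ge(r/4)\delta L\ge\delta L_j$, and we are done again. So assume $|Y|<\delta L$ and $|G|>3r/4$. For each $i\in G$, choose a correct tuple $c_i$ whose encoding differs from $F_{v_i}$ in $\Delta(v_i)$ entries.

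\begin{clm}\label{clm:extend}
The tuples $(c_i)_{i\in G}$ extend to a member $(x;c_1,\dots,c_r)$ of $\cL(\F^{N_{j+1}})$, and $x$ is correct.
\end{clm}

\begin{proof}
Call $y\in H_{j+1}$ \emph{clean} if $y\notin Y$ and $F_{v_i}(y)=\Enc_{j+1}(c_i)(y)$ for all $i\in G$. Fewer than $(r+1)\delta L\le L/2$ points are not clean. Take one of the linear equations for $G$ from Lemma~\ref{lem:outer}(i), and let $z\in\F^{N_{j+1}}$ be the value of its left-hand side on $(c_i)_{i\in G}$. At a clean point $y$, the partial array $(\Enc_{j+1}(c_i)(y))_{i\in G}$ extends to a member of $\cL(W)$, so it satisfies that equation. By linearity, $\Enc_{j+1}(z)(y)=0$. Lemma~\ref{lem:inner} gives $z=0$. Hence all the equations hold and the extension exists. By Lemma~\ref{lem:outer}(iii), $x$ is correct.
\end{proof}

We compare $F_v$ with the valid table $\Enc_j(x)$. For $y\notin Y$ we have two members of $\cL(W)$. One is the array that makes $T(v,y)$ pass. The other is obtained from $(x;c_1,\dots,c_r)$ by encoding every entry and evaluating at $y$.

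If the two members are equal, then $F_v$ and $\Enc_j(x)$ agree at all $B$ preimages of $y$, by~\eqref{eq:fold}. If they are distinct, then Lemma~\ref{lem:outer}(ii) shows that they differ at more than $r/2$ children. More than $r/4$ of these children are in $G$, and each of them has $F_{v_i}(y)\ne\Enc_{j+1}(c_i)(y)$. The second case therefore occurs for at most $(4/r)\sum_{i\in G}\Delta(v_i)$ points $y$. Using $r\ge4B$ and then induction, we obtain
\[
\Delta(v)\le B|Y|+\frac{4B}{r}\sum_{i\in G}\Delta(v_i)\le B|Y|+B\sum_{i\in G}\fail(v_i)\le B\cdot\fail(v).\qedhere
\]
\end{proof}

\subsection{Testing the whole system}

Add the equation $x=x\circ x$ for every unknown $x$. The solutions of the enlarged system over $\F$ are exactly the solutions of the original system over $\F_2$. The enlarged system has at most $t'=(h+2)t$ equations.

Build a separate tree for each equation that involves $\Phi$ or $\circ$. Each component of a root table stands for an unknown, and every unknown is represented at least once. For each $p\in H_0$, add one \emph{root test}, which reads the entries at $p$ of all root tables. It checks that components standing for the same unknown agree, and we write $f_x(p)$ for their common value. It also checks that $f_z(p)=f_x(p)+f_y(p)$ for each equation $z=x+y$, and that $f_z(p)=\Enc_0(a)(p)$ for each equation $z=a$.

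\begin{lem}\label{lem:system}
If the system has a solution, then some choice of tables passes all tests. Otherwise, every choice of tables fails at least $\eta_0k^{d-1}$ tests, where $\eta_0=\delta/(2Bt')$.
\end{lem}

\begin{proof}
The encoding of a solution passes the root tests by linearity, and it extends to each tree as shown above.

Suppose that fewer than $\eta_0L_0$ tests fail. Since $B\eta_0<\delta$, Lemma~\ref{lem:sound} shows that each root table differs from the encoding of a correct tuple in fewer than $B\eta_0L_0$ entries. Discard all these positions, together with the positions of failed root tests. This removes fewer than $(t'B+1)\eta_0L_0\le L_0/2$ points of $H_0$. At every remaining point, the encodings satisfy all conditions of the root test. By Lemma~\ref{lem:inner}, the encoded vectors satisfy the corresponding equalities exactly. They also form correct tuples, so they solve the system.
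\end{proof}

\section{From Local Tests to \gcsp}\label{sec:layout}

We now place the tests in $G_k^d$. Each table entry receives a cell, called its \emph{home}. Each test receives a connected set of cells, called its \emph{net}, that contains the homes of all entries it reads.

\begin{lem}\label{lem:layout}
Homes and nets can be chosen so that every cell lies in at most $t'(d+1)+1$ nets.
\end{lem}

\begin{proof}
We lay out one tree with at most $d+1$ nets per cell, and we use the same layout for all trees. The entries read by a root test then have a common home, and this single cell is the net of the test.

\subparagraph*{Cubes and homes.}
Each node at depth $j$ receives a \emph{cube}, which is a translate of $[k_j]_\circ^d$. The root receives the whole grid. The \emph{floor} of a cube consists of its cells with smallest last coordinate, and we identify it with $[k_j]_\circ^{d-1}$.

Let $v$ be an internal node at depth $j$, and put $\kappa=k_{j+1}$. Divide its cube into tiles of side $\kappa$, indexed by $[g]_\circ^d$. There are $(g/2)^d=r$ tiles whose indices are all odd, and these become the cubes of the children. The other tiles are the \emph{corridors} of $v$. The floor of $v$ lies in its corridors, and the tile directly below the cube of a child is a corridor.

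The corridors are connected under adjacency of tiles. Indeed, starting from any corridor, we can keep one even index fixed while lowering all other indices to zero, and then lower that index as well.

Choose bijections $\beta_j:H_j\to[k_j]_\circ^{d-1}$ such that
\[
\beta_{j+1}(\pi_j(p))=\beta_j(p)\bmod k_{j+1}\qquad\text{for all }p\in H_j.
\]
They can be chosen in the order $j=J,J-1,\dots,0$, because $\pi_j$ and coordinatewise reduction modulo $k_{j+1}$ are both $B$-to-one. The home of $F_v(p)$ is the cell $\beta_j(p)$ on the floor of $v$.

\subparagraph*{Nets.}
The net of a leaf test is the floor of the leaf. For a test $T(v,y)$, extend $\beta_{j+1}(y)$ by one coordinate to the point $\bar y\in[\kappa]_\circ^d$ whose coordinate sum is divisible by $\kappa$. In every corridor of $v$, take the $d$ axis-parallel rows of cells through the copy of $\bar y$. The net consists of these rows and the homes of $F_{v_1}(y),\dots,F_{v_r}(y)$.

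The rows within one corridor meet at $\bar y$. If two corridors are adjacent in direction $e_i$, then their rows in that direction continue each other. The home of $F_{v_i}(y)$ lies directly above the top end of the row in direction $e_d$ in the corridor below $v_i$. Hence the net is connected. If $\pi_j(p)=y$, then the home of $F_v(p)$ is the bottom end of a row of the net in direction $e_d$. So the net contains all required homes.

\subparagraph*{Congestion.}
An axis-parallel row of a tile contains exactly one cell whose coordinate sum is divisible by $\kappa$. A cell in a corridor of $v$ therefore lies in at most $d$ nets of $v$. A cell in the cube of a child of $v$ lies in one net of $v$ if it is on the floor of that child, and in none otherwise.

Given a cell, let $v$ be the deepest node whose cube contains it. The cell lies in at most $d$ nets of $v$. The floor of an internal node is disjoint from the cubes of its children, so the cell is not on the floor of any proper ancestor of $v$. Consequently, the only other net that can contain it is one net of the parent of $v$.
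\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the tests of Section~\ref{sec:tests} and the layout of Lemma~\ref{lem:layout}.

\subparagraph*{Construction.}
The value of a cell specifies every table entry that is read by a test whose net contains the cell. The unary constraint requires all these tests to pass. The binary constraint of two adjacent cells requires them to agree on the entries of each test whose net contains both.

A cell specifies a constant number of elements of $W$. After padding, we can use a common domain of size $|W|^{O(1)}$, which is $2^{O(N/k^\alpha)}$ by~\eqref{eq:word}. Each test can be evaluated by exhaustive search in time $|W|^{O(1)}N^{O(1)}$. For fixed $J$ and large $N$, the instance is therefore constructed in time $2^{O(N/k^\alpha)}$, where the constant in the exponent does not depend on $J$.

\subparagraph*{Exact Equivalence and Error Analysis.}
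If the system has a solution, then Lemma~\ref{lem:system} gives tables that pass all tests. Copying their entries into the cells satisfies every constraint.

Conversely, take an assignment that violates $q$ constraints. Define tables by reading each entry at its home. Consider a test whose net contains no cell involved in a violated constraint. Since the net is connected, all its cells give the same values to the entries of the test. The net contains the homes of these entries, so the values are those of the tables. By the unary constraints, the test passes.

At most $2q$ cells are involved in violated constraints. Hence at most $2q(t'(d+1)+1)$ tests fail. If the system has no solution, Lemma~\ref{lem:system} now gives $q\ge\eta k^{d-1}$ with $\eta=\eta_0/(2t'(d+1)+2)$.
\end{proof}

\section{Hardness of Approximation via \gcsp}\label{sec:apps}

The remaining step is the following transfer from \gcsp{} to unit balls.

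\begin{lem}[\cite{CKO26}]\label{lem:transfer}
Fix $d\ge2$ and one of the five problems in Theorem~\ref{thm:app}. There are a constant $c_1>0$ and a polynomial-time reduction that maps a \gcsp{} instance on $G_k^d$ to a set of unit balls in $\R^d$ and a number $\Gamma>0$, with the following properties.
\begin{enumerate}
\item[(i)] If the instance is satisfiable, then the optimum is $\Gamma$.
\item[(ii)] If every assignment violates at least a $\theta$-fraction of the constraints, then the optimum is at most $(1-c_1\theta)\Gamma$ for a maximization problem, and at least $(1+c_1\theta)\Gamma$ for a minimization problem.
\end{enumerate}
\end{lem}

This is the composition of the reductions in Sections~4 and~5 of~\cite{CKO26}. Those reductions are unconditional, as Gap-ETH enters only in the concluding running time arguments. To make the answer to Question~\ref{q:main} self-contained, we give a direct proof for \MIS{}. It uses the cycles of inequalities and the perturbed balls of~\cite{Marx07,MS14}.

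\subsection{\MIS{} Problem}

\begin{proof}[Proof of Lemma~\ref{lem:transfer} for \MIS{}]
We draw one rectangle for each cell and each edge of the grid, and we place cliques of balls along their boundaries.

\subparagraph*{Construction.}
Put $A=2d+1$ and $S=A+1$. For a cell $v$, let $Z_v$ be the boundary of the square $Sv+[0,A]e_1+[0,A]e_2$. For an edge $\{v,v+e_i\}$, let $Z_{v,i}$ be the boundary of the rectangle $Sv+Q_i$, where
\begin{align*}
Q_1&=[A-1,S+1]e_1+[2,3]e_2,\qquad Q_2=[2,3]e_1+[A-1,S+1]e_2,\\
Q_i&=\bigl(2i-2+(v_i\bmod2)\bigr)e_1+[0,1]e_2+[-1,S+1]e_i\qquad\text{for $i\ge3$}.
\end{align*}
We call these boundaries \emph{cycles}. The cycles of the cells are pairwise disjoint. So are the cycles of the edges: different directions, and different parities when $i\ge3$, use disjoint ranges of the first coordinate modulo $S$, and the remaining pairs are disjoint translates. The cycle $Z_{v,i}$ meets $Z_v$ and $Z_{v+e_i}$ and no other cycle. At every common point, the two cycles pass straight through in different directions.

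Scale the drawing by two, and let $U$ be the set of integer points on the cycles. Put $\Gamma=|U|=O(k^d)$. Two points of $U$ at distance one are consecutive on a cycle. Indeed, if they differ in coordinate $i$, then one of them has an odd $i$-th coordinate, and so it lies inside a side parallel to $e_i$.

The \emph{labels} of $Z_v$ are the values in $C_v$, and the labels of $Z_{v,i}$ are the pairs in $C_{v,v+e_i}$. Number the labels of each cycle by distinct integers in $[M]$, where $M=|D|^2$, and orient each cycle. A \emph{state} of $p\in U$ selects a label for every cycle through $p$. At a crossing, we require the label of the cell to be the corresponding member of the pair selected for the edge.

Let $\rho=1/(8dM^2)$. For each state of $p$, create a ball with center $p+\rho\zeta$, where $\zeta$ is defined as follows. If a cycle with selected label $\lambda$ enters or leaves $p$ while moving in direction $\sigma e_i$, with $\sigma=\pm1$, then $\zeta(i)=\sigma\lambda$. All other coordinates are zero. This is well defined, because two cycles through the same point use different axes. There are $O(k^d|D|^2)$ balls.

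Each center is within distance $1/8$ of its point. Thus the balls at one point form a clique, and balls at points at distance at least $\sqrt2$ are disjoint. Suppose that $p'=p+\sigma e_i$ follows $p$ on a cycle, and consider balls at $p$ and $p'$ that select the labels $\lambda$ and $\lambda'$ for this cycle. Their centers differ by $1+\rho(\lambda'-\lambda)$ along axis $i$. The other axes contribute at most $4d\rho^2M^2=\rho/2$ to the squared distance. Since $(1-\rho)^2+\rho/2<1$, the two balls are disjoint if and only if $\lambda\le\lambda'$.

\subparagraph*{Exact Equivalence and Error Analysis.}
An independent set has at most one ball at each point of $U$. A satisfying assignment gives a label to each cycle, and these labels select $\Gamma$ disjoint balls.

Now take an independent set of size $\Gamma-s$. Call a cycle \emph{complete} if the set has a ball at each of its points. All but at most $2s$ cycles are complete. The labels cannot decrease around a complete cycle, so they are all equal. Give each cell with a complete cycle that label, and give the other cells arbitrary values.

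The constraint $C_v$ is satisfied if $Z_v$ is complete. The constraint $C_{v,v+e_i}$ is satisfied if $Z_v$, $Z_{v,i}$ and $Z_{v+e_i}$ are complete. Each cycle is relevant to at most $2d+1$ constraints, so at most $(4d+2)s$ constraints are violated. Under the assumption in (ii), we get $s\ge\theta k^d/(4d+2)=\Omega(\theta\Gamma)$.
\end{proof}

\subsection{Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
For (a), take $\Phi=\Phi_2$. Then $\alpha\,\tau(\Phi)=\alpha\omega/2<d$. By increasing $\alpha$ slightly if necessary, we may assume that it is rational. For (b), take $\Phi=\Phi_d$ and $\alpha=d-1$. Then $\alpha\,\tau(\Phi)\le(d^2-1)/d<d$. In either case, let $t$ and $c$ be the constants of the hypothesis, and let $g$, $\eta$ and $C$ be given by Theorem~\ref{thm:main}.

Put $c_2=c_1\eta/(2d+2)$. For a sufficiently small fixed $\eps>0$, choose the largest $J$ such that $k=2g^J\le c_2/\eps$. Then $k>c_2/(g\eps)$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:transfer} to a system of large length $N$. Both the number $n$ of balls and the construction time are at most $2^{C'N/k^\alpha}$, where $C'$ does not depend on $\eps$.

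If the system has a solution, then the optimum is $\Gamma$. Otherwise, every assignment violates at least a fraction $\theta=\eta/((d+1)k)$ of the constraints. Since $c_1\theta\ge2\eps$, the optimum is then worse than $\Gamma$ by at least $2\eps\Gamma$. A $(1\pm\eps)$-approximation algorithm distinguishes the two cases. If it runs in time $O(n^{\gamma/\eps^\alpha})$, then we decide the system in time
\[
2^{C'N/k^\alpha}+O\bigl(2^{C'\gamma N/(k\eps)^\alpha}\bigr)\le 2^{C'N/k^\alpha}+O\bigl(2^{C'\gamma(g/c_2)^\alpha N}\bigr).
\]
Choose $\gamma$ such that $C'\gamma(g/c_2)^\alpha\le c$, and choose $\eps_0$ such that $C'/k^\alpha\le c$ whenever $\eps<\eps_0$. The total time is then $O(2^{cN})$, contrary to the hypothesis.

The numerical statements in (a) follow from $\omega<2.376$. For $d\le6$ we have $\omega<2.4\le2d/(d-1)$. For $d\ge7$ we have $0.84\,d<\min\{d-1,\,2d/\omega\}$.
\end{proof}

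\end{document}
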